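\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\DeclareMathOperator{\tr}{trace}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A short proof of the Szeg\H{o} theorem for some classes of Toeplitz-Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt extended the Strong Szeg\H{o} Limit Theorem to an axiomatically defined class of trace class perturbations of Toeplitz operators. We give a short proof of their theorem in its full generality. The proof scales only the analytic part of the logarithm of the symbol and differentiates once. The whole constant can be read off from this derivative, and only determinants of finite matrices are used. We then deduce their exact identities and their asymptotics for the determinants of $(a_{i-j}\pm a_{i+j+1-k})_{i,j=0,\dots,N-1}$.
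\end{abstract}

\section{Introduction}

Many averages over the classical compact groups can be written as determinants. If $a$ is a function on the unit circle $\T$ with Fourier coefficients $a_n$, then the Haar average of $\det a(U)$ over the $N\times N$ unitary matrices is a Toeplitz determinant. For $a=e^b$ with $b$ smooth, the Strong Szeg\H{o} Limit Theorem (see \cite{BS,W}) gives
\[
\det(a_{i-j})_{i,j=0,\dots,N-1}\sim G[a]^N\exp\Big(\sum_{n=1}^\infty n\,b_nb_{-n}\Big),
\qquad G[a]=e^{b_0}.
\]
The orthogonal and symplectic groups lead instead to the matrices
\[
(a_{i-j}\pm a_{i+j+1}),\qquad (a_{i-j}-a_{i+j+2}),\qquad (a_{i-j}+a_{i+j}),
\]
see \cite{BR}. Asymptotics for determinants from this list have been found by several methods; see, for example, \cite{J,DIK,Be}.

Basor and Ehrhardt \cite{BE} captured what these matrices have in common in the notion of a compatible pair $[M,\cS]$. Their main theorem \cite[Thm.~4.3]{BE} says that, for every such pair and every $b\in\cS$, even or not, the $N\times N$ section of $M(a)$ has determinant asymptotic to $G[a]^N\hat E[a]$, where
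\begin{equation}\label{E}
\hat E[a]=\exp\Big(\tr\big(M(b)-T(b)\big)+\tr H(b)H(\tilde b)-\frac12\tr H(b)^2\Big).
\end{equation}
They derive it from an exact identity in which the constant is a product of two operator determinants. The first is evaluated by proving trace class analyticity in a parameter, differentiating its logarithm twice, and simplifying with the Wiener-Hopf formula for the inverse of a Toeplitz operator. The second is the constant of the Toeplitz case, which requires another such computation or the formula of Pincus. The recent survey \cite{BEV} also reduces the problem to an operator determinant, and quotes its value from \cite{BE}.

The aim of this paper is to do without these evaluations. We split $b=u+v$ into its analytic and co-analytic parts and follow the symbols $e^{su+v}$, $0\le s\le1$, rather than $e^{sb}$. At $s=0$ the matrix is triangular. After a triangular normalization, the logarithmic derivative of the path is similar to
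\[
M(u)-e^{-T(v-s\tilde u)}\,T(u)\,e^{T(v-s\tilde u)}.
\]
The trace of this operator is an affine function of $s$, and its integral is the exponent in (\ref{E}). Neither the classical Szeg\H{o} theorem nor any formula for an operator determinant is needed.

The contribution here is this path and the formula for its derivative; the tools are known. The triangular normalization is due to Basor and Helton \cite{BH}. Finding the constant by differentiation in a parameter goes back at least to Widom \cite{W}. The commutator integral in Proposition \ref{p.comm} is the mechanism behind the Helton-Howe-Pincus formula and Ehrhardt's generalization of it \cite{E}, and Klich and Rajagopal \cite{KR} use it in the same form for pure Toeplitz determinants. The trace class argument in that proposition, and the factorization of a symbol into a co-analytic and an even factor, come from \cite{BE}. Whatever we use from these works is proved below.

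The paper is organized as follows. Section \ref{s2} contains the definitions and the complete proof of the theorem. In Section \ref{s3} we check the axioms for the four matrices above by one reflection argument. In Section \ref{s4} we deduce the exact identities of \cite{BE} and the asymptotics for shifted Hankel parts. Statements of \cite{BE} are numbered as in the arXiv version.

\section{Computation of the limit}\label{s2}

Let $\ell^2=\ell^2(\{0,1,2,\dots\})$, let $P_N$ be the projection onto the first $N$ coordinates, and put $Q_N=I-P_N$. By $\det P_NAP_N$ we mean the determinant of the $N\times N$ matrix. We write $\cL(\ell^2)$ for the bounded operators and $\cC_1$ for the trace class, and we use the following standard facts \cite{GK}. The space $\cC_1$ is complete, $\|K\|\le\|K\|_1$, and $\|XKY\|_1\le\|X\|\,\|K\|_1\|Y\|$. The trace is continuous on $\cC_1$ and invariant under similarity. Finally, $P_NKP_N\to K$ in $\cC_1$ for each $K\in\cC_1$. Since the maps $K\mapsto P_NKP_N$ are contractions, this convergence is uniform on compact subsets of $\cC_1$.

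For $f\in L^\infty(\T)$ put $\tilde f(t)=f(t\iv)$. The Toeplitz and Hankel operators $T(f)=(f_{i-j})_{i,j\ge0}$ and $H(f)=(f_{i+j+1})_{i,j\ge0}$ are related by
\begin{equation}\label{TH}
T(fg)=T(f)T(g)+H(f)H(\tilde g).
\end{equation}

Let $\cS$ be a Banach algebra of functions on $\T$ that contains the constants, is continuously embedded in $L^\infty(\T)$, and is invariant under $f\mapsto\tilde f$ and under the Riesz projection $\sum f_nt^n\mapsto\sum_{n\ge0}f_nt^n$. It has the closed subalgebras
\[
\cS_\pm=\{f\in\cS: f_n=0\mbox{ whenever }\pm n<0\},\qquad
\cS_0=\{f\in\cS: f=\tilde f\},
\]
and $\cS=\cS_++\cS_-$. Following \cite{BE}, we call $[M,\cS]$ a {\em compatible pair} if $M:\cS\to\cL(\ell^2)$ is linear and continuous and
\begin{enumerate}
\item[(a)] $M(f)-T(f)\in\cC_1$ for $f\in\cS$;
\item[(b)] $M(wfg)=T(w)M(f)M(g)$ for $w\in\cS_-$, $f\in\cS$, $g\in\cS_0$;
\item[(c)] $M(1)=I$.
\end{enumerate}
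(In \cite{BE}, condition (a) also contains a trace norm estimate, which we will not need.)

By (b) and (c), $M$ agrees with $T$ on $\cS_-$ and is multiplicative on $\cS_0$. By (\ref{TH}), $T$ is multiplicative on $\cS_+$ and on $\cS_-$. Summing exponential series, we get $T(e^f)=e^{T(f)}$ for $f\in\cS_\pm$ and
\begin{equation}\label{exp}
M(e^{w+g})=e^{T(w)}e^{M(g)},\qquad w\in\cS_-,\ g\in\cS_0 .
\end{equation}

Two short propositions prepare the proof. The first is Liouville's formula for finite sections.

\begin{proposition}\label{p.liou}
Let $A:[0,1]\to\cL(\ell^2)$ be a norm differentiable path of invertible operators with $A(0)=I$, and suppose that $A'$ is a continuous $\cC_1$-valued function. Then
\[
\lim_{N\to\infty}\det P_NA(1)P_N=\exp\int_0^1\tr A'(s)A(s)\iv\,ds .
\]
\end{proposition}
\begin{proof}
The function $A(s)-I=\int_0^sA'(r)\,dr$ is also continuous in $\cC_1$. Hence $A_N=I+P_N(A-I)P_N=Q_N+P_NAP_N$ satisfies $\|A_N-A\|_1\to0$ and $\|A_N'-A'\|_1\to0$ uniformly in $s$. Since $\|A(s)\iv\|$ is bounded, all $A_N(s)$ are invertible for large $N$, and $\|A_N\iv-A\iv\|\to0$ uniformly. The rule for differentiating an $N\times N$ determinant gives
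\[
\det P_NA(1)P_N=\exp\int_0^1\tr A_N'(s)A_N(s)\iv\,ds ,
\]
and we let $N\to\infty$.
\end{proof}

\begin{proposition}\label{p.comm}
Let $[M,\cS]$ be a compatible pair, $u\in\cS$ and $w\in\cS_-$. Then $H(u)H(\tilde w)\in\cC_1$ and
\[
T(u)-e^{-T(w)}T(u)e^{T(w)}=\int_0^1e^{-rT(w)}H(u)H(\tilde w)\,e^{rT(w)}\,dr .
\]
\end{proposition}
\begin{proof}
Note that $H(w)=0$. With $g=w+\tilde w\in\cS_0$, formula (\ref{TH}) gives $H(u)H(\tilde w)=T(ug)-T(u)T(g)$. By (a) this equals $M(ug)-M(u)M(g)$ modulo $\cC_1$, and the latter is zero by (b). Formula (\ref{TH}) also gives $H(u)H(\tilde w)=T(w)T(u)-T(u)T(w)$. So the integrand is the derivative of $-e^{-rT(w)}T(u)e^{rT(w)}$.
\end{proof}

We can now prove the theorem of Basor and Ehrhardt.

\begin{theorem}\label{t.main}
Let $[M,\cS]$ be a compatible pair, $b\in\cS$ and $a=e^b$. Then the three operators in (\ref{E}) are trace class, and
\[
\det P_NM(a)P_N\sim G[a]^N\hat E[a]\qquad\mbox{as }N\to\infty .
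\]
\end{theorem}
\begin{proof}
Write $b=u+v$ with $u\in\cS_+$ and $v\in\cS_-$. Then $H(u)=H(b)$ and $H(\tilde v)=H(\tilde b)$, so Proposition \ref{p.comm} with $w=v$ and $w=\tilde u$ shows that $H(b)H(\tilde b)$ and $H(b)^2$ are trace class. Put
\[
c=u+\tilde u\in\cS_0,\qquad w_s=v-s\tilde u\in\cS_- .
\]
Since $su+v=w_s+sc$, formula (\ref{exp}) gives
\begin{equation}\label{A}
A(s):=T(e^{-su})M(e^{su+v})T(e^{-v})=e^{-sT(u)}e^{T(w_s)}e^{sM(c)}e^{-T(v)} .
\end{equation}
Thus $A(s)$ is invertible and $A(0)=I$. The matrix $T(e^{-u})$ is lower triangular with diagonal entries $e^{-u_0}$, and $T(e^{-v})$ is upper triangular with diagonal entries $e^{-v_0}$. Therefore
\begin{equation}\label{tri}
P_NA(1)P_N=\big(P_NT(e^{-u})P_N\big)\big(P_NM(a)P_N\big)\big(P_NT(e^{-v})P_N\big),
\end{equation}
and $\det P_NA(1)P_N=G[a]^{-N}\det P_NM(a)P_N$.

Now differentiate (\ref{A}). As $T(v)$ and $T(\tilde u)$ commute, we obtain
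\begin{align*}
A'(s)&=e^{-sT(u)}e^{T(w_s)}\,X(s)\,e^{sM(c)}e^{-T(v)},\\
X(s)&=M(c)-T(\tilde u)-e^{-T(w_s)}T(u)e^{T(w_s)} .
\end{align*}
Because $M=T$ on $\cS_-$, we have $M(c)-T(\tilde u)=M(u)=M(b)-T(b)+T(u)$. Hence, by Proposition \ref{p.comm},
\[
X(s)=M(b)-T(b)+\int_0^1e^{-rT(w_s)}\Big(H(b)H(\tilde b)-sH(b)^2\Big)e^{rT(w_s)}\,dr .
\]
This formula shows that $X$, and with it $A'$, is a continuous $\cC_1$-valued function. Since $A'(s)A(s)\iv$ is similar to $X(s)$, it also shows that
\[
\tr A'(s)A(s)\iv=\tr\big(M(b)-T(b)\big)+\tr H(b)H(\tilde b)-s\tr H(b)^2 .
\]
Integrate over $[0,1]$ and apply Proposition \ref{p.liou}.
\end{proof}

\section{The four realizations}\label{s3}

For the concrete matrices one takes $\cS$ to be the Besov algebra $B_1^1$, a Banach algebra that is continuously embedded in $L^\infty(\T)$. By Peller's theorem \cite[Ch.~6]{P}, it consists of the functions $f$ for which $H(f)$ and $H(\tilde f)$ are trace class, and $|f_0|+\|H(f)\|_1+\|H(\tilde f)\|_1$ is an equivalent norm. It contains the trigonometric polynomials and is invariant under the flip and the Riesz projection.

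The following is \cite[Prop.~3.1]{BE}. We label each case by a pair $(m,\eps)$, so that all four can be treated together.

\begin{proposition}\label{p.real}
The pair $[M,B_1^1]$ is compatible in each of these cases:
\[
\begin{array}{lll}
{\rm(I)}& M(f)=T(f)+H(f), & (m,\eps)=(0,1),\\[.5ex]
{\rm(II)}& M(f)=T(f)-H(f), & (m,\eps)=(0,-1),\\[.5ex]
{\rm(III)}& M(f)=T(f)-H(t\iv f), & (m,\eps)=(-1,-1),\\[.5ex]
{\rm(IV)}& M(f)=T(f)+H(tf)Q_1,\quad & (m,\eps)=(1,1).
\end{array}
\]
\end{proposition}
\begin{proof}
Continuity, (a) and (c) are clear. For (b), let $L(f)=(f_{i-j})_{i,j\in\Z}$ be the Laurent operator on $\ell^2(\Z)$, let $R:\ell^2(\Z)\to\ell^2$ be the restriction, and put
\[
\cH=\{x\in\ell^2(\Z): x_{m-1-j}=\eps x_j\mbox{ for all }j\}.
\]
The reflection $j\mapsto m-1-j$ exchanges the negative and the nonnegative indices, apart from a possible fixed point. In case (III) the fixed point is $-1$, and $x_{-1}=0$ is forced. In case (IV) it is $0$, and $x_0$ is unrestricted. Hence $R$ maps $\cH$ bijectively onto $\ell^2$.

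Let $J:\ell^2\to\cH$ be the inverse. On the standard basis, $Je_j=e_j+\eps e_{m-1-j}$, except that $Je_0=e_0$ in case (IV). Comparing entries gives $M(f)=RL(f)J$. If $w\in\cS_-$, then $RL(w)=T(w)R$ by triangularity. If $g\in\cS_0$, then $L(g)$ commutes with the reflection and so preserves $\cH$, whence $L(g)J=JM(g)$. Consequently
\[
M(wfg)=RL(w)L(f)L(g)J=T(w)M(f)M(g),
\]
which is (b).
\end{proof}

Summing diagonal entries in (\ref{E}), we find in these cases
\begin{equation}\label{Econc}
\hat E[a]=\exp\Big(\eps\sigma+\sum_{n=1}^\infty n\,b_nb_{-n}-\frac12\sum_{n=1}^\infty n\,b_n^2\Big),
\end{equation}
where $\sigma=\sum_{n\ge0}b_{2n+1}$ for (I) and (II), and $\sigma=\sum_{n\ge1}b_{2n}$ for (III) and (IV). In case (IV), the matrix $T(f)+H(tf)$ is $M(f)$ with its first column doubled. Its sections therefore have twice the determinant.

\section{Exact identities and shifted Hankel parts}\label{s4}

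The other determinant formulas of \cite{BE} now follow quickly. As in that paper, the additional ingredient is Jacobi's identity for complementary minors. We keep the notation $u,v,c,w_s$ from the proof of Theorem \ref{t.main} and write $A=A(1)$.

We begin with the analogue of the identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO}. This is the only place where operator determinants occur. Recall from \cite{GK} that the determinant on $I+\cC_1$ is multiplicative and continuous in the trace norm, and that $\det(I+XK)=\det(I+KX)$ for $K\in\cC_1$ and bounded $X$.

\begin{proposition}\label{p.exact}
Let $[M,\cS]$ be a compatible pair, let $b=u+v$ with $u\in\cS_+$ and $v\in\cS_-$, and put $a=e^b$ and $c=u+\tilde u$. Then $K=M(e^{v-c})T(e^{c-v})-I$ is trace class, and for every $N\ge1$,
\[
\det P_NM(a)P_N=G[a]^N\hat E[a]\det(I+Q_NKQ_N).
\]
Moreover, $\det T(a\iv)M(a)=\hat E[a]$ and
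\[
\det T(a)\iv M(a)=\exp\Big(\tr\big(M(b)-T(b)\big)-\frac12\tr H(b)^2\Big).
\]
\end{proposition}
\begin{proof}
We saw in Section \ref{s2} that $A-I\in\cC_1$ and $\det P_NAP_N\to\hat E[a]$. Hence $\det A=\hat E[a]$. By (\ref{A}) and the relation $u-w_1=c-v$,
\[
A\iv=T(e^v)M(e^{-c})T(e^{-w_1})T(e^u)=I+K ,
\]
so $K\in\cC_1$. Taking determinants in $Q_N+P_NA=(I+Q_NK)A$ and using (\ref{tri}) gives the first formula.

The second formula holds because $T(a\iv)M(a)=T(e^{-v})AT(e^{v})$ is similar to $A$. The third is the second one for the symbol $e^u$, because $T(a)\iv M(a)=T(e^{-u})M(e^u)$ and $H(\tilde u)=0$.
\end{proof}

For even $b$ we may take $v=\tilde u$, and then $K=M(e^{-u})T(e^u)-I$. Thus Proposition \ref{p.exact} contains Propositions 2.3, 2.4, 4.1 and 4.2 of \cite{BE}.

Finally we turn to the operators $T(a)+\eps H(t^ka)$ with $k\in\Z$ and $\eps=\pm1$. Every pair $(k,\eps)$ is covered either by Section \ref{s3} or by the next theorem.

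\begin{theorem}\label{t.shift}
Let $b\in B_1^1$ and $a=e^b$, and let $c\in B_1^1$ be the even function with $c_n=b_{|n|}$.
\begin{enumerate}
\item[(i)] Let $M$ and $(m,\eps)$ be as in one of the cases of Proposition \ref{p.real}, and let $k=m-2l$ with $l\ge1$. Then, with $\hat E[a]$ given by (\ref{Econc}),
\[
\lim_{N\to\infty}\frac{\det P_N\big(T(a)+\eps H(t^ka)\big)P_N}{G[a]^{N+l}}
=\hat E[a]\,\det P_lM(e^{-c})P_l .
\]
\item[(ii)] If $k\ge2$, or if $k=1$ and $\eps=-1$, then $\det P_N\big(T(a)+\eps H(t^ka)\big)P_N=0$ for all $N\ge k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Split $b=u+v$ so that $u_0=v_0$. Then $c=u+\tilde u$, and $w_1$ has mean zero. Put $n=N+l$ and $M_n=P_nM(a)P_n$. The proof of Proposition \ref{p.liou} shows that $A_n=Q_n+P_nAP_n$ is invertible for large $n$ and that $A_n\iv\to A\iv$ in norm. By (\ref{tri}), the matrix $M_n$ is then invertible, and
\[
M_n\iv P_n=T(e^{-v})P_nA_n\iv P_nT(e^{-u})\to M(e^{-c})T(e^{-w_1})
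\]
strongly. As $T(e^{-w_1})$ is upper triangular with unit diagonal, it follows that $\det P_lM_n\iv P_l\to\det P_lM(e^{-c})P_l$.

The matrix $(a_{i-j}+\eps a_{i+j+1-k})_{i,j=0,\dots,N-1}$ is the lower right $N\times N$ block of $M_n$. By Jacobi's identity its determinant is $\det M_n\cdot\det P_lM_n\iv P_l$. It remains to apply Theorem \ref{t.main} to $\det M_n$.

(ii): As observed in \cite{BE}, column $k-1$ is $\eps$ times column $0$. For $k\ge2$ these are different columns. For $k=1$ and $\eps=-1$ the relation says that column $0$ vanishes.
\end{proof}

This is \cite[Thm.~4.5]{BE}, written as a limit because the right-hand side may be zero. The function $e^c$ is the even factor of $a$ used there, when the co-analytic factor is normalized to have mean one. The factor $1/2$ in the third case of that theorem is contained in $\det P_lM(e^{-c})P_l$, by the last remark of Section \ref{s3}. In its first case, the sum of the odd coefficients should start at $n=0$, as it does in (\ref{Econc}) and in \cite[Prop.~3.2]{BE}.

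\end{document}
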